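\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\textbf{Step \arabic*:},wide=0pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the large-depth limit\\ of correlated residual networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

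\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Benning, Nourdin and Peccati: under
long-range correlated initialization, the hidden states of a deep residual
network converge in H\"older topology to the solution of a Young differential
equation driven by a Hermite process.

We compare the deep network with a network of fixed depth built from the same
weights. The latter converges by the classical non-central limit theorem, and
one discrete Gr\"onwall inequality controls the difference. Neither continuity
of the solution map nor a functional limit theorem for the driver is needed.
The argument gives the full range of H\"older exponents. It also shows that the
activation function need not be bounded, or differentiable in the weights.
\end{abstract}

\section{Introduction}

A \emph{residual network} (ResNet) \cite{He} adds a small correction to its
hidden state at every layer. At depth $L$ the update is
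\begin{equation}\label{eq:resnet}
  h_{l+1}=h_l+\lambda_L\,\sigma(w_l,h_l)\,v_l,\qquad l=0,\dots,L-1,
\end{equation}
with weights $w_l,v_l$ and a scaling factor $\lambda_L$. This is an Euler scheme
driven by the partial sums of $\lambda_Lv_l$, so its behavior for large $L$
depends on how the weights are correlated across layers.

Marion, Fermanian, Biau and Vert \cite{Marion} obtained an It\^o equation for
\textbf{independent weights} and an ordinary differential equation for
\textbf{smoothly varying weights}. Their experiments pointed to a continuum of
regimes in between. Benning, Nourdin and Peccati \cite[Theorem~2.11]{BNP}
established these regimes for \textbf{long-range correlated weights}, where the
limit is a Young equation driven by a Hermite process.

Their proof, the only one known to us, has three parts. The convergence of the
driver in H\"older topology is imported from a separate preprint. A fixed point
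argument and a series of stability estimates show that the solution depends
continuously on the initial point, the driver and the inner weights $w$.
Finally, the Euler error is bounded using the solution flow. The purpose of this
paper is to reach the same conclusion by a shorter route.

\paragraph*{Our contributions}
\begin{enumerate}
\item \textbf{A proof without stability theory.}
Merge the $L$ layers into $m$ blocks, with $m$ fixed. The resulting network is a
continuous function of finitely many random variables, so its limit follows
from finite-dimensional convergence. The deep network and the merged network are
Euler schemes for \emph{the same} equation, and hence are close to each other.
We therefore never compare equations with different drivers or different inner
weights. The only deterministic result required is the convergence of the Euler
scheme (Theorem~\ref{thm:euler}). It follows, together with existence and
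uniqueness, from two applications of one linear inequality
(Lemma~\ref{lem:gronwall}).

\item \textbf{A direct treatment of the driver.}
The same comparison gives the H\"older convergence of the driver, once its
increments are bounded in $L^p$. We prove that bound by a short induction on the
Hermite rank, using It\^o integrals (Theorem~\ref{thm:moment}).
\end{enumerate}

\begin{remark}[Related work]
The deterministic argument follows Davie \cite{Davie}, from whom we take the
bisection estimate, the construction of a solution as a limit of Euler schemes,
and the deduction of uniqueness from their convergence. Bayer, Friz and Tapia
\cite{BFT} combined discrete sewing with a Gr\"onwall lemma to study the
stability of ResNets. Lemma~\ref{lem:gronwall} is an elementary relative of
their lemma and of the one in \cite{DGHT}. For the Euler rate and the
linearization of the error, see also \cite{CG,Galeati}. The passage from uniform
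to H\"older error by interpolation is used in \cite{BNP} as well.

Exchanging the limits in $L$ and $m$ is the classical device of
\cite[Theorem~3.2]{Bill}, and the use of moment bounds for H\"older convergence
of random walks goes back to Lamperti \cite{Lamperti}. Gehringer and Li
\cite{GL} proved a related homogenization theorem in continuous time, through
continuity of the solution map. The inequality in Theorem~\ref{thm:moment} is
due to Nourdin and Nualart \cite{NN}, who derive it from Meyer's inequalities in
Malliavin calculus. The base case of our induction is the closing step of their
argument. We do not know a reference for the inductive step.
\end{remark}

\section{Depth limit under correlated initialization}\label{sec:limit}

This section fixes the model of \cite{BNP} and states the result. For a path $y$
defined on $I\subseteq[0,1]$ with values in a normed space, write
\[
  y_{s,t}=y_t-y_s,\qquad
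  [y]_{\theta,I}=\sup_{s<t\text{ in }I}\frac{|y_{s,t}|}{(t-s)^\theta},\qquad
  \|y\|_{\theta,I}=\sup_I|y|+[y]_{\theta,I}.
\]
We omit $I$ when $I=[0,1]$, and $C^\theta$ is the space of paths with
$\|y\|_\theta<\infty$. For $y$ defined on the grid
$\pi_m=\{0,\frac1m,\dots,1\}$, let $\bar y$ be its piecewise linear
interpolation.

\begin{definition}[ResNet]
Let $\cW$ be a Banach space and $\sigma\colon\cW\times\R^d\to\R^{d\times r}$.
Given weights $w_l\in\cW$ and $v_l\in\R^r$, the hidden states are defined by
\eqref{eq:resnet}, starting from a fixed $h_0=a\in\R^d$ (the embedded input $Ax$
in \cite{BNP}). We denote by $\bar h^L$ and $\bar z^L$ the piecewise linear
paths with
\[
  \bar h^L_{l/L}=h_l,\qquad \bar z^L_{l/L}=\lambda_L\sum_{k<l}v_k,
  \qquad l=0,\dots,L.
\]
\end{definition}

\begin{definition}[Correlated initialization]\label{def:init}
Let $(\xi^i_l)_{l\ge0}$, $1\le i\le r$, be independent stationary Gaussian
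sequences with standard normal marginals and correlation
$\rho(k)=k^{-\alpha}\ell(k)$ for $k\ge1$, where $\ell$ is slowly varying. Put
$v^i_l=\phi(\xi^i_l)$, where $\phi$ is square integrable for the Gaussian
measure and has \emph{Hermite rank} $q\ge1$. This means that
$\phi=\sum_{k\ge q}c_kH_k$ with $c_q\ne0$, the $H_k$ being the monic Hermite
polynomials. We assume $0<\alpha<1/q$ and set
\[
  H=1-\frac{\alpha q}2,\qquad \lambda_L=L^{-H}\ell(L)^{-q/2},\qquad
  \gamma=c_q\sqrt{\frac{q!}{H(2H-1)}}.
\]
Throughout, $L$ is large enough that $\ell(L)>0$.
\end{definition}

\begin{assumption}[Activation function]\label{ass:sigma}
\leavevmode
\begin{enumerate}[label=(\alph*),noitemsep]
\item For each $R$ there is a constant $c_R$ such that, whenever
$|w|,|\tilde w|\le R$,
\[
  |\sigma(w,h)-\sigma(\tilde w,\tilde h)|
  \le c_R\bigl(|h-\tilde h|+(1+|h|+|\tilde h|)\,|w-\tilde w|\bigr).
\]
\item The derivative $\nabla_h\sigma$ exists and is Lipschitz on bounded subsets
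of $\cW\times\R^d$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Inner weights]\label{ass:w}
We have $w_l=w^L_{l/L}$, where $w^L$ is a random element of $C([0,1],\cW)$
independent of $(v_l)$. There are $\beta_w\in(\frac12,1]$ and a random element
$w^\infty$ with paths in $C^{\beta_w}$ such that $w^L\to w^\infty$ in
finite-dimensional distributions and
\[
  \lim_{R\to\infty}\limsup_{L\to\infty}\Prob\{\|w^L\|_{\beta_w}>R\}=0.
\]
\end{assumption}

Assumption~\ref{ass:sigma} is implied by \cite[Assumption~2.5]{BNP}.
Assumption~\ref{ass:w} covers both cases of \cite[Theorem~2.11]{BNP}, namely
$w^L=w^\infty$ for all $L$, and $w^L\to w^\infty$ in distribution in
$C^{\beta_w}$. Asking that the whole path $w^L$ be independent of $(v_l)$ is no
restriction: if its sampled values are independent of $(v_l)$, replacing $w^L$
by an independent copy does not change the law of the network.

\begin{example}[Unbounded activations]
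The usual block $V\psi(Wh+b)$ corresponds to $w=(W,b)$, $v=\mathrm{vec}(V)$ and
$\sigma(w,h)=\psi(Wh+b)^T\otimes I_d$. Suppose that $\psi'$ is bounded and
Lipschitz. Then (a) holds because
\[
  |Wh+b-\tilde W\tilde h-\tilde b|
  \le|W|\,|h-\tilde h|+|W-\tilde W|\,|\tilde h|+|b-\tilde b|,
\]
and (b) holds because $\mathrm{diag}(\psi'(Wh+b))W$ is Lipschitz on bounded
sets. Thus softplus, GELU and SiLU are allowed, as well as the sigmoids.
\end{example}

\begin{remark}[Hermite processes]\label{rem:hermite}
The \emph{Hermite process} $Z^{q,H}_t$ is the $q$-fold Wiener--It\^o integral of
the kernel
\[
  (x_1,\dots,x_q)\mapsto A_{q,H}\int_0^t\prod_{j=1}^q
  (s-x_j)_+^{-\frac12-\frac{1-H}q}\,ds,
\]
with $A_{q,H}>0$ chosen so that $Z^{q,H}_1$ has variance one. We use the version
whose paths are H\"older continuous of every order below $H$
\cite[Section~3.1]{Tudor}. The \emph{non-central limit theorem} of Dobrushin,
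Major and Taqqu \cite{DM,Taqqu} (see also \cite[Chapter~5]{PT}) states that, in
the setting of Definition~\ref{def:init},
\begin{equation}\label{eq:dmt}
  \Bigl(\lambda_L\sum_{l<\lfloor Lt\rfloor}v^i_l\Bigr)_{t\in[0,1]}
  \longrightarrow\gamma Z^{q,H}
  \quad\text{in finite-dimensional distributions.}
\end{equation}
\end{remark}

\begin{remark}[Young equations]
If $f\in C^\eta$ and $z\in C^\zeta$ with $\eta+\zeta>1$, the Riemann sums
$\sum f_uz_{u,u'}$ over partitions converge to the \emph{Young integral}, and
\begin{equation}\label{eq:young}
  \Bigl|\int_s^tf\,dz-f_sz_{s,t}\Bigr|
  \le C_{\eta,\zeta}[f]_\eta[z]_\zeta(t-s)^{\eta+\zeta};
\end{equation}
see \cite{Young} or \cite[Chapter~4]{FH}. A \emph{solution} of
\begin{equation}\label{eq:yde}
  dh_t=\sigma(w_t,h_t)\,dz_t,\qquad h_0=a,
\end{equation}
is a path $h$ such that $f=\sigma(w,h)$ and $z$ admit such a pair of exponents
and $h_t=a+\int_0^tf\,dz$ for all $t$. For random $z$ and $w$ the equation is
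read path by path.
\end{remark}

\begin{theorem}[Large-depth limit]\label{thm:main}
In the setting of Definition~\ref{def:init}, suppose that
Assumptions~\ref{ass:sigma} and~\ref{ass:w} hold and that $v^i_l\in L^p$ for
some $p>\frac2{1-\alpha q}$. Let $z^\infty$ be independent of $w^\infty$, with
$r$ independent coordinates distributed as $\gamma Z^{q,H}$. Then, almost
surely, the equation
\[
  dh^\infty_t=\sigma(w^\infty_t,h^\infty_t)\,dz^\infty_t,\qquad h^\infty_0=a,
\]
has a unique solution. For every $0<\beta<\min\{H-\frac1p,\beta_w\}$ this
solution lies in $C^\beta$ almost surely, and
\[
  (\bar z^L,\bar h^L)\xrightarrow{\ d\ }(z^\infty,h^\infty)
  \quad\text{in }C^\beta([0,1],\R^{r+d})\quad\text{as }L\to\infty.
\]
\end{theorem}

\begin{proof}[Sketch of the proof]
Let $\cE_m(z,w)$ be the interpolated $m$-step Euler scheme for \eqref{eq:yde},
so that $\bar h^L=\cE_L(\bar z^L,w^L)$. We use the chain
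\[
  \cE_L(\bar z^L,w^L)\ \approx\ \cE_m(\bar z^L,w^L)
  \ \xrightarrow[L\to\infty]{d}\ \cE_m(z^\infty,w^\infty)\ \approx\ h^\infty.
\]
The arrow comes from \eqref{eq:dmt}. Both approximations come from
Theorem~\ref{thm:euler}, and they are uniform in $L\ge m$ because
Theorem~\ref{thm:moment} bounds the H\"older norm of $\bar z^L$. The details are
in Section~\ref{sec:mainproof}.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} contains \cite[Theorem~2.11]{BNP}, with the same moment
condition and the same exponents. Two hypotheses on $\sigma$ have disappeared.
Differentiability in $w$ is used in \cite{BNP} to compare solutions with
different inner weights, a comparison that we do not make. Boundedness is used
there for a priori estimates, whereas Lemma~\ref{lem:gronwall} allows linear
growth. We do not recover the Lipschitz estimates for the solution map in Banach
spaces \cite[Theorem~4.6]{BNP}, which have their own uses.

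No result of \cite{BNP}, or of the preprint on which it relies, is used below.
Besides \eqref{eq:dmt} and \eqref{eq:young}, we use only standard tools: the
chaos expansion, the Burkholder--Davis--Gundy inequality, Kolmogorov's
criterion, basic regular variation and the Arzel\`a--Ascoli theorem.

\section{Euler approximation and moment bounds}

The proof rests on one deterministic and one probabilistic statement. Given
paths $z$ and $w$, define $x$ on $\pi_m$ by
\[
  x_0=a,\qquad x_{s,t}=\sigma(w_s,x_s)\,z_{s,t}
  \quad\text{for neighbors $s<t$ in $\pi_m$},
\]
and put $\cE_m(z,w)=\bar x$.

\begin{theorem}[Euler approximation]\label{thm:euler}
Let $\theta\in(\frac12,1]$, let $z,w\in C^\theta$, and let $\sigma$ satisfy
Assumption~\ref{ass:sigma}. Then \eqref{eq:yde} has a unique solution
$\cE_\infty(z,w)$, and it belongs to $C^\theta$. For every $R$ there are $C_R$
and $m_R$ such that, if $|a|,[z]_\theta,\|w\|_\theta\le R$, then
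\[
  \|\cE_m(z,w)-\cE_\infty(z,w)\|_\beta
  \le C_R\,m^{-(2\theta-1)(1-\beta/\theta)}
  \qquad\text{for all $m\ge m_R$ and $0<\beta<\theta$.}
\]
\end{theorem}

\begin{theorem}[Moment bound; cf.\ \cite{NN}]\label{thm:moment}
Let $\xi_1,\dots,\xi_n$ be jointly Gaussian with standard normal marginals and
correlations $\rho_{kl}$. If $p\ge2$, $\phi(\xi_1)\in L^p$ and $\phi$ has
Hermite rank $q$, then
\[
  \Bigl\|\sum_{k=1}^n\phi(\xi_k)\Bigr\|_{L^p}
  \le C_{p,q}\,\|\phi(\xi_1)\|_{L^p}
  \Bigl(\sum_{k,l=1}^n|\rho_{kl}|^q\Bigr)^{1/2}.
\]
\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

The condition on $p$ says that $H-\frac1p>\frac12$. We may therefore fix
$\theta$ with
\[
  \max\{\tfrac12,\beta\}<\theta<\min\{H-\tfrac1p,\beta_w\}.
\]
The paths $z^\infty$ and $w^\infty$ lie in $C^\theta$, so
Theorem~\ref{thm:euler} gives the existence, uniqueness and regularity of
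$h^\infty$.

To treat the driver and the hidden state together, we adjoin the equation
$du_t=dz_t$, $u_0=0$, to \eqref{eq:yde}. The enlarged system in $\R^{r+d}$ has
coefficient $\binom{I_r}{\sigma(w,h)}$, which again satisfies
Assumption~\ref{ass:sigma}. In this subsection $\cE_m$ and $\cE_\infty$ refer to
the enlarged system. With $X^L=(\bar z^L,w^L)$ and
$X^\infty=(z^\infty,w^\infty)$ we then have
\[
  \cE_L(X^L)=(\bar z^L,\bar h^L),\qquad
  \cE_\infty(X^\infty)=(z^\infty,h^\infty).
\]

\begin{steps}
\item \textbf{H\"older bounds.}
Let $s_n^2=\sum_{k,l=1}^n|\rho(|k-l|)|^q$, where $\rho(0)=1$, and fix
$\eta\in(\theta+\frac1p,H)$. Karamata's theorem and then Potter's bound
\cite[Section~1.5]{BGT} give
\[
  s_n^2\sim\frac{n^{2H}\ell(n)^q}{H(2H-1)},\qquad\qquad
  \frac{s_n}{s_L}\le C\Bigl(\frac nL\Bigr)^\eta\quad(1\le n\le L).
\]
In particular $\lambda_Ls_L$ is bounded. For $s<t$ in $\pi_L$,
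Theorem~\ref{thm:moment} applied to each coordinate yields
\[
  \|\bar z^L_{s,t}\|_{L^p}\le C\lambda_L\,s_{L(t-s)}\le C(t-s)^\eta,
\]
with $C$ independent of $L$. Lemma~\ref{lem:interp}, for paths with values in
$L^p$, extends this to all $s<t$ in $[0,1]$. Since $\theta<\eta-\frac1p$,
Kolmogorov's criterion \cite[Theorem~I.2.1]{RY} shows that
$\sup_L\E[\bar z^L]_\theta^p<\infty$. Write
$N(z,w)=\max\{[z]_\theta,\|w\|_\theta\}$. Together with Assumption~\ref{ass:w}
we obtain
\[
  \eps(R):=\limsup_{L\to\infty}\Prob\{N(X^L)>R\}+\Prob\{N(X^\infty)>R\}
  \longrightarrow0\qquad(R\to\infty).
\]

\item \textbf{Networks of fixed depth.}
Fix $m$, and let $U_L$ and $V_L$ be the restrictions of $\bar z^L$ and $w^L$ to
$\pi_m$. The linear interpolation changes the sum in \eqref{eq:dmt} by at most
$C\lambda_L\to0$ in $L^2$, and the coordinates are independent, so
$U_L\to U_\infty$ in distribution. Also $V_L\to V_\infty$ in distribution by
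Assumption~\ref{ass:w}. By independence the pair converges.\footnote{This does
not require $\cW$ to be separable. For bounded Lipschitz $g$, the functions
$u\mapsto\E g(u,V_L)$ are uniformly bounded and equi-Lipschitz on a
finite-dimensional space. They converge pointwise, hence locally uniformly, and
we integrate them against the laws of $U_L$.}
Now $\cE_m(X^L)$ is a continuous $C^\beta$-valued function of $(U_L,V_L)$, so
\begin{equation}\label{eq:fixed}
  \cE_m(X^L)\xrightarrow{\ d\ }\cE_m(X^\infty)\quad\text{in }C^\beta
  \quad\text{as }L\to\infty.
\end{equation}
Note also that $\cE_\infty(X^\infty)$ is measurable, being the limit of
$\cE_m(X^\infty)$ in $C^\beta$.

\item \textbf{Conclusion.}
Let $\kappa=(2\theta-1)(1-\beta/\theta)>0$, $R\ge|a|$ and $L\ge m\ge m_R$.
Whenever $N(X)\le R$, Theorem~\ref{thm:euler} and the triangle inequality give
\[
  \|\cE_m(X)-\cE_\infty(X)\|_\beta\le C_Rm^{-\kappa},\qquad
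  \|\cE_m(X)-\cE_L(X)\|_\beta\le2C_Rm^{-\kappa}.
\]
Use the first bound for $X^\infty$ and the second for $X^L$. For every
$1$-Lipschitz function $F\colon C^\beta\to[-1,1]$, it follows from
\eqref{eq:fixed} that
\[
  \limsup_{L\to\infty}
  \bigl|\E F(\cE_L(X^L))-\E F(\cE_\infty(X^\infty))\bigr|
  \le3C_Rm^{-\kappa}+2\eps(R).
\]
Let $m\to\infty$ and then $R\to\infty$. Bounded Lipschitz functions determine
convergence in distribution, so the proof is complete.\qed
\end{steps}

\subsection{Proof of Theorem \ref{thm:euler}}

We apply the Gr\"onwall inequality of Lemma~\ref{lem:gronwall} below first to
the scheme and then to its error. Constants $C$ and $K$, and the meaning of
``large $m$'', depend only on $R$, $\theta$ and $\sigma$. Write
$x=\cE_m(z,w)$.

\begin{steps}
\item \textbf{Bound on the scheme.}
Let $f_t=\sigma(w_t,x_t)$. By Assumption~\ref{ass:sigma}(a), changing one
argument of $\sigma$ at a time,
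\begin{align*}
  |f_s|&\le|\sigma(0,0)|+c_R\bigl(|x_s|+(1+|x_s|)R\bigr),\\
  |f_{s,t}|&\le c_R|x_{s,t}|+c_R(1+2|x_s|)R\,(t-s)^\theta.
\end{align*}
Thus Lemma~\ref{lem:gronwall} applies with $y=x$ and $\eps=1$, and gives
$\|x\|_{\theta,\pi_m}\le C$ for large $m$. Hence $[f]_{\theta,\pi_m}\le C$.
Lemma~\ref{lem:interp}, and Lemma~\ref{lem:sewing} with $\eps=0$, now yield
\begin{equation}\label{eq:scheme}
  \|x\|_\theta\le C,\qquad
  |x_{s,t}-\sigma(w_s,x_s)z_{s,t}|\le C(t-s)^{2\theta}
  \quad(s<t\text{ in }\pi_m).
\end{equation}

\item \textbf{Existence.}
By the Arzel\`a--Ascoli theorem, a subsequence of $(\cE_{n!}(z,w))_n$ converges
uniformly to a path $h$. Every rational in $[0,1]$ lies in $\pi_{n!}$ for large
$n$. So \eqref{eq:scheme} and continuity give
\begin{equation}\label{eq:solution}
  \|h\|_\theta\le C,\qquad
  |h_{s,t}-\sigma(w_s,h_s)z_{s,t}|\le C(t-s)^{2\theta}
  \quad(0\le s<t\le1).
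\end{equation}
Then $\sigma(w,h)\in C^\theta$. Summing the second bound over a partition of
$[0,t]$ and using $2\theta>1$, we see that the Riemann sums converge to $h_t-a$.
Thus $h$ is a solution.

\item \textbf{Bound on the error.}
Put $y=h-x$, and now let
\[
  f_t=\sigma(w_t,h_t)-\sigma(w_t,x_t)=G_ty_t,\qquad
  G_t=\int_0^1\nabla_h\sigma(w_t,x_t+\tau y_t)\,d\tau.
\]
The paths $w$, $x$ and $y$ are bounded in $C^\theta$, so $\|G\|_\theta\le K$ by
Assumption~\ref{ass:sigma}(b). Since $f_{s,t}=G_ty_{s,t}+G_{s,t}y_s$, condition
\eqref{eq:linear} holds for every $\eps\ge0$. For neighbors $s<t$ in $\pi_m$,
the definition of the scheme and \eqref{eq:solution} give
\[
  |y_{s,t}-f_sz_{s,t}|=|h_{s,t}-\sigma(w_s,h_s)z_{s,t}|\le Cm^{-2\theta},
\]
which is \eqref{eq:onestep} with $\eps=Cm^{1-2\theta}$. As $y_0=0$,
Lemma~\ref{lem:gronwall} shows that $|y|\le Cm^{1-2\theta}$ on $\pi_m$ for large
$m$. Between grid points $y$ moves by at most
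$[y]_\theta m^{-\theta}\le Cm^{1-2\theta}$. Hence
$\|y\|_\infty\le Cm^{1-2\theta}$, and the stated rate follows from
\[
  |y_{s,t}|\le(2\|y\|_\infty)^{1-\beta/\theta}
  \bigl([y]_\theta(t-s)^\theta\bigr)^{\beta/\theta}.
\]

\item \textbf{Uniqueness.}
Let $\tilde h$ be any solution. In \eqref{eq:young} we have
$\eta+\zeta>\theta$, so $\tilde h\in C^\theta$ and therefore
$\sigma(w,\tilde h)\in C^\theta$. Using \eqref{eq:young} again with
$\eta=\zeta=\theta$, we find that $\tilde h$ satisfies \eqref{eq:solution} with
some constant. Step~3, with constants depending on $\tilde h$, then shows that
$\cE_m(z,w)\to\tilde h$ uniformly. So $\tilde h=h$.\qed
\end{steps}

\subsubsection{Technical lemmas}

Fix $\theta\in(\frac12,1]$ and put $S=(1-(2/3)^{2\theta-1})^{-1}\ge1$. In the
first two lemmas $y$, $f$ and $z$ are paths on $\pi_m$ with values in $\R^d$,
$\R^{d\times r}$ and $\R^r$, and $\eps\ge0$ is such that
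\begin{equation}\label{eq:onestep}
  |y_{s,t}-f_sz_{s,t}|\le\eps\,(t-s)
  \qquad\text{for neighbors $s<t$ in $\pi_m$.}
\end{equation}

\begin{lemma}[Discrete sewing]\label{lem:sewing}
Assume \eqref{eq:onestep}, and let $I$ be a set of consecutive points of
$\pi_m$. Then for all $s<t$ in $I$,
\[
  |y_{s,t}-f_sz_{s,t}|
  \le\eps(t-s)+S\,[f]_{\theta,I}[z]_{\theta,I}(t-s)^{2\theta}.
\]
\end{lemma}

\begin{proof}
We use induction on the number of steps from $s$ to $t$. One step is
\eqref{eq:onestep}. Otherwise there is a grid point $u\in(s,t)$ with
$u-s,\,t-u\le\frac23(t-s)$, and then
\[
  (u-s)^{2\theta}+(t-u)^{2\theta}\le(2/3)^{2\theta-1}(t-s)^{2\theta}.
\]
The defect $D(s,t)=y_{s,t}-f_sz_{s,t}$ satisfies
$D(s,t)=D(s,u)+D(u,t)+f_{s,u}z_{u,t}$. The claim follows because
$S(2/3)^{2\theta-1}+1=S$.
\end{proof}

\begin{lemma}[Discrete Gr\"onwall inequality]\label{lem:gronwall}
Let $K\ge1$. Assume \eqref{eq:onestep}, $[z]_{\theta,\pi_m}\le K$, and
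\begin{equation}\label{eq:linear}
  |f_s|\le K(|y_s|+\eps),\qquad
  |f_{s,t}|\le K\bigl(|y_{s,t}|+(|y_s|+\eps)(t-s)^\theta\bigr)
\end{equation}
for all $s\le t$ in $\pi_m$. If $m\ge m_0$, then
$\|y\|_{\theta,\pi_m}\le C(|y_0|+\eps)$, where $m_0$ and $C$ depend only on $K$
and $\theta$.
\end{lemma}

\begin{proof}
Define $\delta\in(0,1)$ by $\delta^{-\theta}=6SK^2$, and let $m\ge m_0:=1/\delta$.
For $u\in\pi_m$ with $u<1$ put
\[
  I=\pi_m\cap[u,u+\delta],\qquad M=|y_u|+\eps,\qquad Y=[y]_{\theta,I}<\infty.
\]
On $I$ we have $|y|+\eps\le M+\delta^\theta Y$. By \eqref{eq:linear},
$\sup_I|f|\le K(M+\delta^\theta Y)$ and $[f]_{\theta,I}\le K(M+2Y)$.
Lemma~\ref{lem:sewing} therefore gives
\[
  Y\le K^2(M+\delta^\theta Y)+\eps+SK^2\delta^\theta(M+2Y)
  \le3SK^2(M+\delta^\theta Y)
  =\tfrac12\delta^{-\theta}M+\tfrac12Y.
\]
Thus $Y\le\delta^{-\theta}M$, and in particular
\begin{equation}\label{eq:local}
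  |y_{u,t}|\le(|y_u|+\eps)\Bigl(\frac{t-u}\delta\Bigr)^\theta
  \qquad\text{for $u<t\le u+\delta$ in $\pi_m$.}
\end{equation}
So $|y|+\eps$ at most doubles over a jump of length at most $\delta$. Since
$\lfloor m\delta\rfloor/m\ge\delta/2$, every grid point is reached from $0$ by
at most $J=\lceil2/\delta\rceil$ such jumps. Hence
$|y|+\eps\le2^J(|y_0|+\eps)$ on $\pi_m$. Using \eqref{eq:local} when
$t-u\le\delta$, and $|y_{u,t}|\le2\max|y|$ otherwise, we conclude that
$[y]_{\theta,\pi_m}\le2^{J+1}\delta^{-\theta}(|y_0|+\eps)$.
\end{proof}

\begin{lemma}[Linear interpolation]\label{lem:interp}
For $\eta\in(0,1]$ and a path $y$ on $\pi_m$ with values in a normed space,
$[\bar y]_\eta\le3[y]_{\eta,\pi_m}$.
\end{lemma}

\begin{proof}
If $s<t$ lie in one cell of the grid, then
$|\bar y_{s,t}|\le m(t-s)[y]_{\eta,\pi_m}m^{-\eta}\le[y]_{\eta,\pi_m}(t-s)^\eta$.
Otherwise split $[s,t]$ at its first and last grid points.
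\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}}

The idea is that writing a functional as an It\^o integral lowers its rank by
one and produces one factor $\rho_{kl}$.

We use the Burkholder--Davis--Gundy inequality in Hilbert space
\cite[Theorem~1.1]{MR}, combined with Doob's inequality. Let $W$ be a Brownian
motion in $\R^n$, and let $U^1,\dots,U^n$ be square-integrable predictable
processes with values in a separable Hilbert space. Then, with $b_p$ depending
only on $p$,
\begin{equation}\label{eq:bdg}
  b_p^{-1}\|Q\|_{L^p}\le\Bigl\|\sum_i\int_0^1U^i_t\,dW^i_t\Bigr\|_{L^p}
  \le b_p\|Q\|_{L^p},\qquad Q^2=\int_0^1\sum_i|U^i_t|^2\,dt.
\end{equation}

Let $B$ be a real Brownian motion on $[0,1]$ and $\cK$ a separable Hilbert
space. A square-integrable $\cK$-valued functional of $B$ has a chaos expansion
\[
  \Phi(B)=\sum_{i\ge0}\int_{0<t_1<\dots<t_i<1}
  g_i(t_1,\dots,t_i)\,dB_{t_1}\cdots dB_{t_i}
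\]
with deterministic $\cK$-valued kernels. We say that $\Phi$ has \emph{rank at
least $q$} if $g_i=0$ for all $i<q$.

Choose unit vectors $e_k\in\R^n$ with $\langle e_k,e_l\rangle=\rho_{kl}$, and put
$B^k=\langle e_k,W\rangle$. Each $B^k$ is a standard Brownian motion. We claim
that for all integers $q,j\ge0$, every $\cK$, and every $\Phi\in L^p$ of rank at
least $q$,
\begin{equation}\label{eq:claim}
  \Bigl\|\sum_ke_k^{\otimes j}\otimes\Phi(B^k)\Bigr\|_{L^p}
  \le b_p^{2q}\,\|\Phi(B)\|_{L^p}
  \Bigl(\sum_{k,l}|\rho_{kl}|^{j+q}\Bigr)^{1/2},
\end{equation}
where $0^0=1$. The theorem is the case $j=0$ and $\Phi(B)=\phi(B_1)$. Indeed,
$(B^k_1)_k$ has the law of $(\xi_k)_k$, and $H_i(B_1)$ is the iterated integral
of order $i$ of the constant $i!$. We prove \eqref{eq:claim} by induction on
$q$.

\begin{steps}
\item \textbf{The case $q=0$.}
The square of the left side of \eqref{eq:claim} equals
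\[
  \Bigl\|\sum_{k,l}\rho_{kl}^j\,
  \langle\Phi(B^k),\Phi(B^l)\rangle\Bigr\|_{L^{p/2}}
  \le\|\Phi(B)\|_{L^p}^2\sum_{k,l}|\rho_{kl}|^j,
\]
by the inequalities of Minkowski and Cauchy--Schwarz.

\item \textbf{From $q-1$ to $q$.}
Separating the outermost integral in the chaos expansion, write
$\Phi(B)=\int_0^1\Psi_t(B)\,dB_t$ with
\[
  \Psi_t(B)=\sum_{i\ge q}\int_{0<t_1<\dots<t_{i-1}<t}
  g_i(t_1,\dots,t_{i-1},t)\,dB_{t_1}\cdots dB_{t_{i-1}}.
\]
Regard $\Psi=(\Psi_t)_t$ as a single functional with values in the Hilbert space
$L^2([0,1],\cK)$. It has rank at least $q-1$, and the lower bound in
\eqref{eq:bdg} reads $\|\Psi(B)\|_{L^p}\le b_p\|\Phi(B)\|_{L^p}$. Moreover
\[
  \sum_ke_k^{\otimes j}\otimes\Phi(B^k)
  =\int_0^1\sum_ke_k^{\otimes j}\otimes\Psi_t(B^k)\,\langle e_k,dW_t\rangle.
\]
For this integral, the quantity $Q$ in \eqref{eq:bdg} is exactly the norm of
$\sum_ke_k^{\otimes(j+1)}\otimes\Psi(B^k)$. The upper bound in \eqref{eq:bdg}
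and the induction hypothesis, with $j+1$ in place of $j$, bound the left side of
\eqref{eq:claim} by
\[
  b_p\cdot b_p^{2(q-1)}\,\|\Psi(B)\|_{L^p}
  \Bigl(\sum_{k,l}|\rho_{kl}|^{(j+1)+(q-1)}\Bigr)^{1/2}.
\]
Inserting the bound on $\|\Psi(B)\|_{L^p}$ gives \eqref{eq:claim}.\qed
\end{steps}

\end{document}
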